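\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{frontmatter}
\title{A Short NP-Completeness Proof for Reset Words of Eulerian Binary
Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reset word sends every state of a deterministic finite automaton to the same
state. Vorel (2014) confirmed a conjecture of Martyugin by showing that it is
NP-complete to decide whether a synchronizing Eulerian binary automaton has a
reset word of a given length. We give a short, self-contained proof of this
theorem. The reduction uses one ring of states for each clause of a formula and
one further cycle that joins the rings.
\end{abstract}
\end{frontmatter}

\section{Introduction and Preliminaries}

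An \emph{automaton} $A=(Q,X,\delta)$ consists of a finite set $Q$ of states, a
finite alphabet $X$ and a total function $\delta\colon Q\times X\to Q$, which is
extended to words and to sets of states as usual. We identify $A$ with the
labeled multigraph having an edge $r\xrightarrow{c}\delta(r,c)$ for each
$r\in Q$ and $c\in X$. If $|\delta(Q,w)|=1$, then $w$ is a \emph{reset word} and
$A$ is \emph{synchronizing}. For applications of reset words and for the
\v{C}ern\'y Conjecture on their length, see the survey~\cite{Vol}.

An automaton is \emph{binary} if it has two letters, and \emph{Eulerian} if
every state has in-degree $|X|$. Writing $\mathcal{AL}_2$ and $\mathcal{EU}$ for
these two classes, we consider the following problem:

\medskip
\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{Syn}$(\mathcal{EU}\cap\mathcal{AL}_2)$}\\
Input: & a synchronizing Eulerian binary automaton $A$, a number $d$\\
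Question: & is some word of length $d$ a reset word of $A$?
\end{tabular}
\medskip

\noindent The earlier results closest to ours are these:
\begin{itemize}
\item \emph{General automata.} Without the Eulerian condition, NP-completeness
is due to Eppstein~\cite{Epp}. He represents a clause by a row of states, which
is left for a sink as soon as a satisfying letter is read.

\item \emph{Approximation.} Berlinkov~\cite{Ber} and Gawrychowski and
Straszak~\cite{GS} proved that the length of shortest reset words is hard to
approximate. In their basic constructions an unsatisfied clause forces a second
pass, which roughly doubles the length. These constructions also have a sink and
are not Eulerian.

\item \emph{Eulerian automata.} NP-completeness of the problem above was
conjectured by Martyugin~\cite{Mar} and proved by Vorel~\cite{Vor}. His proof,
the only earlier one known to us, combines about a dozen kinds of gadgets that
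record an assignment, test it, and force the shape of a short reset word.
\end{itemize}

We reprove Vorel's theorem. We borrow Eppstein's encoding of clauses and the idea
of a second pass. Two further ideas already occur in~\cite{Vor}: in-degrees are
balanced by edges that the intended reset word never uses, and a lower bound is
obtained from two states that move in parallel. The only result we assume is the
NP-completeness of \textsc{3-SAT}~\cite{GJ}.

\section{Main Result}

\begin{thm}[Vorel~\cite{Vor}]\label{thm:main}
The problem \textup{\textsc{Syn}}$(\mathcal{EU}\cap\mathcal{AL}_2)$ is
NP-complete.
\end{thm}

\subsection{Proof Outline}

Membership in NP is standard. In a synchronizing automaton with $N$ states, a
shortest word merging two given states has length at most $N^2$, as it repeats
no pair of states. Hence there is a reset word of length at most $N^3$. Since
reset words can be prolonged arbitrarily, it suffices to guess and check a word
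of length $\min(d,N^3)$.

For hardness, take a 3-CNF formula $\phi=C_1\wedge\dots\wedge C_m$ on variables
$x_1,\dots,x_n$, where $m\geq1$ and each $C_i$ is a nonempty set of literals.
Passing to $\phi\wedge\phi$, we may assume that \emph{every clause occurs at
least twice} in the list $C_1,\dots,C_m$. Put
\[
k=1+\sum_{i=1}^{m}|C_i|,\qquad T=(n+1)k,\qquad L=2T,\qquad d=3T .
\]
We build in polynomial time a synchronizing Eulerian automaton $A$ over
$\{a,b\}$ that has a reset word of length $d$ if and only if $\phi$ is
satisfiable.

Each clause gets a ring of $L$ states, with one exit for each of its literals.
A satisfying assignment lets us gather each ring in one state in $L$ steps, and
then empty all the rings in $T$ more steps. Conversely, a state lying beyond the
exits has no time to try any of them twice. So every word of length $d$,
whatever its shape, tries only one assignment. This is why no gadgets are needed
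to control the word.

\subsection{Description of the Automaton $A$}

The \emph{ring} $R$ is the automaton with states $0,\dots,L-1$ and edges
\[
p\xrightarrow{a,b}p+1\quad\text{for }1\leq p\leq L-2,
\qquad\quad
p\xrightarrow{a}0,\ \ p\xrightarrow{b}1\quad\text{for }p\in\{0,L-1\}.
\]
We obtain $A$ in three steps, illustrated in Figure~\ref{fig:A}.

\begin{enumerate}
\item Take disjoint copies $R_1,\dots,R_m$ of $R$, and write $(i,p)$ for the
state $p$ of $R_i$. \emph{Mark} the $a$-edge leaving $(i,jk)$ whenever
$x_j\in C_i$, and the $b$-edge leaving $(i,jk)$ whenever $\neg x_j\in C_i$.
List the marked edges in any order as $e_1,\dots,e_{k-1}$.

\item Subdivide each marked edge $e_h$ by a new state $z_h$: if $e_h$ is
$r\xrightarrow{c}s$, replace it by
\[
r\xrightarrow{c}z_h\xrightarrow{b}s .
\]

\item Add a state $z_0$, the loop $z_0\xrightarrow{a}z_0$, and the cycle
\[
z_0\xrightarrow{b}z_{k-1}\xrightarrow{a}z_{k-2}\xrightarrow{a}\cdots
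\xrightarrow{a}z_1\xrightarrow{a}z_0 .
\]
\end{enumerate}
We call $Z=\{z_0,\dots,z_{k-1}\}$ the \emph{collector}. There are $mL+k$ states
in total.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,auto,font=\small]
\node (r0) at (0,0) {$0$};
\node (r1) at (1.4,0) {$1$};
\node (d1) at (2.9,0) {$\cdots$};
\node (rj) at (4.5,0) {$jk$};
\node (rk) at (6.7,0) {$jk+1$};
\node (d2) at (8.5,0) {$\cdots$};
\node (rl) at (10.2,0) {$L-1$};
\node (z0) at (1.4,-1.5) {$z_0$};
\node (d3) at (3.5,-1.5) {$\cdots$};
\node (zh) at (5.6,-1.5) {$z_h$};
\node (d4) at (7.7,-1.5) {$\cdots$};
\node (zk) at (9.8,-1.5) {$z_{k-1}$};
\path
 (r0) edge[loop left] node {$a$} (r0)
 (r0) edge node[swap] {$b$} (r1)
 (r1) edge node[swap] {$a,b$} (d1)
 (d1) edge node[swap] {$a,b$} (rj)
 (rj) edge node {$b$} (rk)
 (rk) edge node[swap] {$a,b$} (d2)
 (d2) edge node[swap] {$a,b$} (rl)
 (rl) edge[bend right=18] node[swap] {$b$} (r1)
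 (rl) edge[bend right=32] node[swap] {$a$} (r0)
 (rj) edge node[swap] {$a$} (zh)
 (zh) edge node[swap] {$b$} (rk)
 (zk) edge node[swap] {$a$} (d4)
 (d4) edge node[swap] {$a$} (zh)
 (zh) edge node[swap] {$a$} (d3)
 (d3) edge node[swap] {$a$} (z0)
 (z0) edge[loop left] node {$a$} (z0)
 (z0) edge[bend right=16] node[swap] {$b$} (zk);
\end{tikzpicture}
\caption{The ring $R_i$, the collector, and the exit for a literal $x_j\in C_i$}
\label{fig:A}
\end{figure}

\begin{lem}\label{lem:euler}
$A$ is an Eulerian binary automaton.
\end{lem}

\begin{proof}
Every state has one outgoing edge for each letter. All in-degrees in $R$ equal
two, and subdividing edges does not change them. Each state of $Z$ is entered by
one edge of the cycle and by exactly one other edge: the loop for $z_0$, and the
first half of $e_h$ for $z_h$ with $h\geq1$.
\end{proof}

\subsection{From an Assignment to a Word}

Given an assignment $\xi\in\{0,1\}^n$, let $\sigma_j=a$ if $\xi_j=1$ and
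$\sigma_j=b$ if $\xi_j=0$. The word
\[
w_\xi=a^{L}\,(b\,a^{k-1})\,(\sigma_1a^{k-1})\cdots(\sigma_na^{k-1})
\]
has length $L+T=d$.

\begin{lem}\label{lem:word}
The word $w_\xi$ maps $Z$ to $z_0$ and maps each $R_i$ into $\{z_0,(i,T)\}$. If
$\xi$ satisfies $C_i$, it maps all of $R_i$ to $z_0$.
\end{lem}

\begin{proof}
The word $a^{k-1}$ maps $Z$ to $z_0$, and $z_0$ is fixed by both $a$ and
$ba^{k-1}$. So $a^L$ maps $Z$ to $z_0$, and each bracketed block of $w_\xi$
fixes $z_0$.

Follow the $a$-edges from any state of $R_i$. Either we reach $(i,0)$ in fewer
than $L$ steps and stay there, or we enter $Z$ within $nk$ steps and so reach
$z_0$ within $nk+k-1<L$ steps. Thus $a^L$ maps $R_i$ into $\{z_0,(i,0)\}$, and it
remains to follow $(i,0)$ through the blocks.

Marked edges start only at the positions $k,2k,\dots,nk$. Hence $ba^{k-1}$ maps
$(i,0)$ to $(i,k)$. The $\sigma_j$-edge leaving $(i,jk)$ was marked exactly when
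the value $\xi_j$ of $x_j$ satisfies $C_i$. If it was, the block
$\sigma_ja^{k-1}$ maps $(i,jk)$ to $z_0$; otherwise it maps $(i,jk)$ to
$(i,(j+1)k)$. So we end in $z_0$ if $\xi$ satisfies $C_i$, and in $(i,T)$ if it
does not.
\end{proof}

Therefore, if $\xi$ satisfies $\phi$, then $w_\xi$ is a reset word of length $d$.

The lemma also shows that $A$ is synchronizing for every $\phi$, so that it is a
valid input. Indeed, choose for each $i$ an assignment $\xi^i$ satisfying $C_i$.
Every word $w_\xi$ maps $Z\cup R_i$ into itself, and $w_{\xi^i}$ maps this set to
$z_0$. Since every $w_\xi$ fixes $z_0$, the word $w_{\xi^1}\cdots w_{\xi^m}$ maps
all states to $z_0$.

\subsection{From a Word to an Assignment}

\begin{lem}\label{lem:assignment}
If $A$ has a reset word $w$ of length at most $2L-T$, then $\phi$ is satisfiable.
\end{lem}

\begin{proof}
Let $P$ be the path labeled by $w$ that starts in the state $T$ of the unmodified
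ring $R$. Fix $j\in\{1,\dots,n\}$. Since $1<jk<T$, the path must pass through
$L-1$ and then through $1$ before it visits $jk$. Its first visit to $jk$ thus
needs at least $L-T+1$ steps. A return to $jk$ passes through all of
$1,\dots,L-1$, so it needs at least $L-1$ further steps. Together these make at
least $2L-T\geq|w|$ steps. Hence \emph{$P$ leaves $jk$ at most once}.

Set $\xi_j=1$ if $P$ leaves $jk$ by the letter $a$, and $\xi_j=0$ otherwise.
Suppose that $\xi$ does not satisfy some clause $C_i$. If $P$ leaves $jk$ by $a$,
then $\xi_j=1$, so $x_j\notin C_i$. If $P$ leaves $jk$ by $b$, then $\xi_j=0$, so
$\neg x_j\notin C_i$. The copy of $P$ in $R_i$ therefore uses no marked edge. It
is a path of $A$, and so
\[
\delta\bigl((i,T),w\bigr)\in R_i .
\]
There is an index $i'\neq i$ with $C_{i'}=C_i$, and likewise
$\delta((i',T),w)\in R_{i'}$. The two rings are disjoint, which contradicts the
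assumption that $w$ is a reset word. So $\xi$ satisfies $\phi$.
\end{proof}

As $2L-T=d$, this completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
The three lemmas hold, with the same proofs, for every $L\geq2T$. Take $L=tT$ for
a fixed integer $t\geq2$. The shortest reset words then have length at most
$(t+1)T$ if $\phi$ is satisfiable, and more than $(2t-1)T$ otherwise. Hence, for
every fixed $0<\varepsilon\leq1$, it is NP-hard even to approximate this length
within the factor $2-\varepsilon$ for Eulerian binary automata.
\end{rem}

\end{document}
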